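\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QH}{QH}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\al}{{\alpha}}
\newcommand{\la}{{\lambda}}

\begin{document}

\title[A short proof that positivity determines quantum cohomology]
{A short proof that positivity determines the quantum cohomology of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Buch and Wang's theorem that the Schubert
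  basis of the quantum cohomology ring of a Grassmannian is
  characterized by its grading, its classical limit, and the
  non-negativity of its structure constants.  The proof needs only the
  Pieri and Jacobi-Trudi formulas for Schur polynomials, and it treats
  all rescalings of the deformation parameter, including zero, at
  once.  It replaces the study of Seidel orbits with a count of the
  factors in a product of Chern classes, following a strategy of
  Fomin, Gelfand, and Postnikov.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proof of a theorem of Buch and Wang
\cite{BW}, which says that positivity singles out the Schubert basis
in the (small) quantum cohomology ring of a Grassmannian.  We begin by
recalling the setting.

Let $X = \Gr(m,n)$ be the variety of $m$-planes in $\C^n$, where
$0<m<n$, and put $k = n-m$.  The Schubert classes $[X^\la]$ are
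indexed by the Young diagrams $\la$ that fit in a rectangle with $m$
rows and $k$ columns.  They form a basis of the quantum cohomology
ring $\QH(X)$ over $\Q[q]$, where $q$ has degree $n$.  This ring is a
graded and associative deformation of $H^*(X,\Q)$ \cite{RT, KM}, and
its structure constants are non-negative because they count rational
curves \cite{FP}.  A presentation of $\QH(X)$ was found by Witten
\cite{W} (see also \cite{ST}), and Bertram \cite{Be} located the
Schubert classes in this presentation by proving quantum Giambelli and
Pieri formulas.

In response to a question of Fulton, Buch and Wang showed that the
Schubert classes can be located by positivity alone.  They consider
the ring $\QH_\al$ obtained by substituting $\al q$ for $q$ in
Witten's presentation, with $\al \in \Q$.  Their main theorem
(Theorem~\ref{thm:main} below) states that a homogeneous basis of
$\QH_\al$ which lifts the classical Schubert basis and has
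non-negative structure constants must consist of Schur polynomials.
This classifies the non-negative quantum deformations of $H^*(X,\Q)$
(Corollary~\ref{cor:classify}).  They also conjectured that the
Schubert basis is unique in this sense for all simply laced flag
varieties, extending a conjecture from \cite{FGP}.  Shifler \cite{Sh}
has proved an analogue for odd symplectic Grassmannians of lines, and
his paper describes work of Li and Li on the even case.

The proof in \cite{BW}, which is the only earlier one known to us,
consists of two separate arguments.  For $\al > 0$ it shows that the
Seidel representation permutes any non-negative basis up to powers of
$\al q$, computes the sum of the degrees along each Seidel orbit, and
then compares divisibility by $q$ along two orbits.  For $\al = 0$ the
Seidel classes are nilpotent, and opposite inequalities for a
coefficient are instead extracted from two extremal choices in the
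degree-lexicographic order.

Our proof is a single argument for all $\al$, and it uses neither
Seidel orbits nor an ordering of partitions.  Consider products of the
Chern classes $c_1,\dots,c_m$ of the dual tautological bundle.  It
takes at least $k+1$ factors to create a power of $q$, and at least
$k$ further factors to reach the class of a point.  In a product of at
most $2k$ factors, the point class is therefore never accompanied by
$q$ (Lemma~\ref{lemma:count}).  Now suppose that a product of at most
$k$ factors has a term divisible by $q$ when expanded in a
non-negative basis.  At most $k$ more factors will carry this term to
the point class, and positivity prevents it from being cancelled, so
no such term exists.  The theorem follows because each Schur
polynomial in question is a $k \times k$ determinant of Chern classes.

The ingredients of this argument have earlier sources.  The idea of
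combining positivity with the vanishing of a coefficient of the point
class is due to Fomin, Gelfand, and Postnikov \cite{FGP}, who used it
to prove their Giambelli formula for complete flags.  It was carried
over to partial flags by Ciocan-Fontanine \cite{CF}.  In those papers
the special Schubert classes are identified geometrically, and the
vanishing is a substantial orthogonality theorem.  The absence of
quantum terms in the Schubert expansion of each monomial of a
Giambelli determinant was observed by Buch \cite{Bu}.  The monomial
that takes us to the point class is the transpose of one used in
\cite{BW} for $\al=0$.  Our contribution is the observation that the
method of \cite{FGP} yields the whole theorem of \cite{BW} with no
geometric input: on a Grassmannian the special classes are fixed by
their degrees, and the vanishing reduces to the count above.

Section~\ref{sec:qdeform} recalls the language of quantum
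deformations, which is needed only for the corollaries.
Section~\ref{sec:grass} contains the proof of the theorem, followed by
the classification and Bertram's formulas.  No result of \cite{BW} is
assumed.

\section{Quantum deformations}\label{sec:qdeform}

\subsection{Quantum deformations}

We write $\la \subset m \times k$ when the Young diagram $\la$ indexes
a Schubert class of $X$, and $|\la|$ for its number of boxes.  The
following notion comes from \cite[\S 2.1]{BW}.

\begin{defn}
  Let $\QH$ be a graded, associative, and unital $\Q[q]$-algebra with
  a $\Q[q]$-basis $\{\tau_\la \mid \la \subset m \times k\}$, where
  $\tau_\la$ is homogeneous of degree $|\la|$.  The pair
  $(\QH,\{\tau_\la\})$ is a \emph{quantum deformation} of $H^*(X,\Q)$
  if $\tau_\la \mapsto [X^\la]$ gives a ring isomorphism
  $\QH/\langle q \rangle \cong H^*(X,\Q)$.  It is \emph{non-negative}
  if all products $\tau_\la \tau_\mu$ have non-negative coefficients
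  in the $\Q$-basis $\{q^d \tau_\nu\}$.
\end{defn}

An isomorphism of quantum deformations is an isomorphism of
$\Q[q]$-algebras that matches basis elements with the same index.  A
\emph{change-of-basis} deformation consists of the algebra $\QH(X)$
and a homogeneous basis with $\tau_\la \equiv [X^\la]$ modulo $q$.

\subsection{General properties}\label{sec:general}

In a quantum deformation the ideal $\langle q \rangle$ is zero in
degrees less than $n$, and its degree $n$ part is $\Q q$.  This forces
$\QH$ to be commutative.  Indeed, $H^*(X,\Q)$ is generated by the
Chern classes of either tautological bundle, so it has generators of
degrees $1, 2, \dots, \min(m,k)$.  Their homogeneous lifts generate
$\QH$ over $\Q[q]$, and the commutator of two different lifts is an
element of $\langle q \rangle$ of degree less than $n$.

\section{Grassmannians}\label{sec:grass}

\subsection{Partitions and symmetric functions}

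All partitions $\la = (\la_1 \geq \dots \geq \la_m \geq 0)$ will be
written with $m$ parts, so $\la \subset m \times k$ means that
$\la_1 \leq k$.  The number of boxes in column $j$ of $\la$ is denoted
$\la'_j$.  We say that $\mu$ is obtained from $\la$ by adding a
\emph{vertical strip} if $\mu_i - \la_i \in \{0,1\}$ for all $i$.

Let $S = \Q[c_1,\dots,c_m]$ be the graded ring of symmetric
polynomials in $m$ variables, where $c_p$ is the elementary symmetric
polynomial of degree $p$.  Let $\sigma_\la \in S$ be the Schur
polynomial of $\la$, and $\sigma_p$ the complete symmetric polynomial
of degree $p$.  Thus $c_0 = \sigma_0 = 1$ and $c_p = \sigma_{(1^p)}$
for $0 \leq p \leq m$, while $c_p = 0$ for all other $p$ and
$\sigma_p = 0$ for $p<0$.  We use the Pieri and Jacobi-Trudi formulas
\cite[Ch.~I, (5.17), (3.4), (3.5)]{M}.

\begin{fact}\label{fact:pieri}
  The product $c_p\, \sigma_\la$ is the sum of the $\sigma_\mu$ for
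  which the partition $\mu$ is $\la$ together with a vertical strip of
  size $p$.
\end{fact}

\begin{fact}\label{fact:jt}
  Every partition $\la$ satisfies
  $\sigma_\la = \det(\sigma_{\la_i+j-i})_{m \times m}$.  If
  $\la \subset m \times k$, then also
  $\sigma_\la = \det(c_{\la'_i+j-i})_{k \times k}$.
\end{fact}

\subsection{Quantum deformations of Grassmannians}

For $\al \in \Q$ we consider the graded $\Q[q]$-algebra
\[
  \QH_\al = S[q]/\langle \sigma_{k+1}, \dots, \sigma_{n-1},\,
  \sigma_n + (-1)^m \al q \rangle \,, \qquad \deg(q) = n \,.
\]
Let $\mu$ be a partition with $\mu_1 = k+1$.  In $\QH_\al$ the top row
of the matrix $(\sigma_{\mu_i+j-i})_{m \times m}$ becomes
$(0,\dots,0,(-1)^{m-1}\al q)$.  Expansion along this row gives
\begin{equation}\label{eqn:wrap}\tag{$*$}
  \sigma_\mu = \begin{cases}
    \al q\, \sigma_{(\mu_2-1,\,\dots,\,\mu_m-1,\,0)} & \text{if $\mu_m > 0$,}\\
    0 & \text{if $\mu_m = 0$,}
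  \end{cases}
\end{equation}
where the second case holds because the bottom row of the minor is
zero.  This is a special case of the rim hook rule of \cite{BCF}, and
the same computation appears in \cite[\S 3.4]{BW}.

By an \emph{$r$-monomial} we mean a product $c_{p_1} \cdots c_{p_r}$
with $0 \leq p_i \leq m$ for each $i$.

\begin{lemma}\label{lemma:count}
  In $\QH_\al$, every $r$-monomial is a $\Q$-linear combination of
  terms $q^d \sigma_\la$ with $\la \subset m \times k$, such that
  $\la_1 \leq r$ if $d = 0$, and $\la_m < r-k$ if $d > 0$.
\end{lemma}
\begin{proof}
  We use induction on $r$, the case $r=0$ being clear.  Let
  $q^d \sigma_\la$ be a term allowed for $r$.  By
  Fact~\ref{fact:pieri}, its product with $c_p$ is a sum of terms
  $q^d \sigma_\mu$ with $\mu_i \leq \la_i+1$ for all $i$.  Those with
  $\mu_1 \leq k$ are allowed for $r+1$.  If $\mu_1 = k+1$, then
  $\la_1 = k$, and either of the two bounds on $\la$ gives $r \geq k$.
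  By \eqref{eqn:wrap} the term is then a multiple of some
  $q^{d+1} \sigma_\nu$ with $\nu \subset m \times k$ and
  $\nu_m = 0 < r+1-k$, which is also allowed.
\end{proof}

\subsection{Main results}

We can now prove the theorem of \cite[\S 3.6]{BW}.

\begin{thm}[Buch and Wang]\label{thm:main}
  Let $\al \in \Q$, and suppose that $\QH_\al$ has a $\Q[q]$-basis
  $\{ \tau_\la \mid \la \subset m \times k \}$ with the following
  properties.
  \begin{enumerate}
  \item Each $\tau_\la$ is homogeneous of degree $|\la|$.
  \item Each $\tau_\la$ is congruent to $\sigma_\la$ modulo $q$.
  \item Each product $\tau_\la \tau_\mu$ has non-negative coefficients
    in the $\Q$-basis
    $\cT = \{ q^d \tau_\nu \mid \nu \subset m \times k,\ d \geq 0 \}$.
  \end{enumerate}
  Then $\tau_\la = \sigma_\la$ for every $\la \subset m \times k$.
\end{thm}
\begin{proof}
  For $0 \leq p \leq m$ we have $p < \deg(q)$, so
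  $c_p = \tau_{(1^p)}$ by (1) and (2).  By (3), no cancellation can
  take place when a monomial is expanded in $\cT$ one factor at a
  time.

  Let $f$ be a $k$-monomial, and let $q^d \tau_\mu$ occur in the
  $\cT$-expansion of $f$.  We claim that $d=0$.  Let $\rho = (k^m)$ be
  the full rectangle, and set
  \[
    g = c_{m-\mu'_1}\, c_{m-\mu'_2} \cdots c_{m-\mu'_k} \,.
  \]
  By (2) and \eqref{eqn:wrap}, the elements $\tau_\la$ obey
  Fact~\ref{fact:pieri} modulo $q$, with partitions outside
  $m \times k$ omitted.  Filling up the columns of $\mu$ from left to
  right adds vertical strips of sizes $m-\mu'_1, \dots, m-\mu'_k$ and
  ends at $\rho$.  Hence $\tau_\rho$ occurs in $g\, \tau_\mu$, and
  since nothing cancels, $q^d \tau_\rho$ occurs in $gf$.

  On the other hand, let $M$ be the $\Q[q]$-span of the $\tau_\la$
  with $\la \neq \rho$.  This module contains all homogeneous elements
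  of degree less than $mk$, so it contains $\sigma_\la$ for
  $\la \subsetneq \rho$.  It also contains $\sigma_\rho - \tau_\rho$,
  which is $q$ times such an element.  Since $gf$ is a $2k$-monomial
  and $\rho_m = k$, Lemma~\ref{lemma:count} gives
  $gf \in \Q\, \sigma_\rho + M = \Q\, \tau_\rho + M$.  Therefore
  $d=0$, as claimed.

  All $k$-monomials thus belong to the $\Q$-span $V$ of the elements
  $\tau_\la$.  The second determinant of Fact~\ref{fact:jt} now shows
  that $\sigma_\la \in V$ for $\la \subset m \times k$, and we obtain
  $\sigma_\la - \tau_\la \in V \cap \langle q \rangle = 0$.
\end{proof}

\begin{remark}
  Condition (3) was applied only to the products $c_p\, \tau_\mu$.
  For comparison, the argument in \cite{BW} applies it to products
  with $c_m$ and $\sigma_k$ when $\al>0$, and to products with both
  families $c_p$ and $\sigma_p$ when $\al=0$.
\end{remark}

For completeness we deduce the remaining main results of \cite{BW},
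essentially as is done there.  We need the following description of
the cohomology of $X$, see e.g.\ \cite[\S 9.4]{F} and \cite{BCF}.

\begin{fact}\label{fact:cohom}
  There is an isomorphism of graded rings
  $S/\langle \sigma_{k+1},\dots,\sigma_n \rangle \cong H^*(X,\Q)$
  which takes $\sigma_\la$ to $[X^\la]$ for each
  $\la \subset m \times k$.
\end{fact}

About $\QH(X)$ we use only that it is a non-negative quantum
deformation \cite{FP} in which Witten's relation
$[X^{(1^m)}] \star [X^k] = q$ holds \cite{W, ST}.

\begin{cor}\label{cor:classify}
  {\rm(a)} For every $\al \in \Q$ the pair $(\QH_\al,\{\sigma_\la\})$
  is a quantum deformation of $H^*(X,\Q)$.  It is non-negative exactly
  when $\al \geq 0$.\smallskip

  \noindent{\rm(b)} Each non-negative quantum deformation of
  $H^*(X,\Q)$ is isomorphic to exactly one of these pairs.\smallskip

  \noindent{\rm(c)} We have $\QH(X) \cong \QH_1$ as quantum
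  deformations, and no other change-of-basis deformation is
  non-negative.
\end{cor}
\begin{proof}
  Let $(\QH,\{\tau_\la\})$ be a non-negative quantum deformation.  By
  Section~\ref{sec:general} there is a $\Q[q]$-algebra homomorphism
  $S[q] \to \QH$ with $c_p \mapsto \tau_{(1^p)}$.  By
  Fact~\ref{fact:cohom} it sends $\sigma_{k+1},\dots,\sigma_n$ into
  $\langle q \rangle$, so for degree reasons it induces a map
  $\psi : \QH_\al \to \QH$ for some $\al \in \Q$.  The elements
  $\sigma_\la$ with $\la \subset m \times k$ span $\QH_\al$ over
  $\Q[q]$ by Lemma~\ref{lemma:count}.  Their images are homogeneous
  and congruent to the $\tau_\la$ modulo $q$, so they form a basis of
  $\QH$ by unitriangularity.  Thus $\psi$ is bijective, and
  Theorem~\ref{thm:main} gives $\psi(\sigma_\la) = \tau_\la$.
  Fact~\ref{fact:pieri} and \eqref{eqn:wrap} show that
  $c_m \sigma_k = \al q$, so $\al$ is a structure constant of $\QH$
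  and is therefore unique.  This proves (b).  For $\QH = \QH(X)$
  Witten's relation gives $\al=1$, and (c) follows from
  Theorem~\ref{thm:main}.

  If $\al \neq 0$, then substituting $\al q$ for $q$ is a ring
  isomorphism $\QH_1 \to \QH_\al$ that fixes each $\sigma_\la$.  Hence
  $\QH_\al$ is a quantum deformation, whose structure constants at
  $q^d$ are $\al^d$ times those of $\QH(X)$.  We also have
  $\QH_0 = H^*(X,\Q)[q]$ by Fact~\ref{fact:cohom}.  Together with
  $c_m \sigma_k = \al q$, this proves (a).
\end{proof}

\begin{cor}[Bertram]
  For $\la \subset m \times k$ and $1 \leq p \leq m$, the identities
  $[X^\la] = \det([X^{\la_i+j-i}])_{m \times m}$ and
  \[
    [X^{(1^p)}] \star [X^\la] \ = \ \sum_{\mu_1 \leq k} [X^\mu] \ + \
    q \sum_{\mu_1 = k+1,\ \mu_m > 0} [X^{(\mu_2-1,\dots,\mu_m-1,0)}]
  \]
  hold in $\QH(X)$.  Here $[X^i] = 0$ unless $0 \leq i \leq k$, and
  $\mu$ ranges over the partitions in Fact~\ref{fact:pieri}.
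\end{cor}
\begin{proof}
  Transfer Fact~\ref{fact:jt}, Fact~\ref{fact:pieri}, and
  \eqref{eqn:wrap} along the isomorphism $\QH_1 \cong \QH(X)$.
\end{proof}

The Pieri formula for the classes $[X^p]$ is obtained from the
isomorphism $\Gr(m,n) \cong \Gr(k,n)$, which transposes Young
diagrams.

\begin{example}
  Let $X = \Gr(2,4)$.  Conditions (1) and (2) of
  Theorem~\ref{thm:main} leave only the choice of
  $\tau_{(2,2)} = \sigma_{(2,2)} + aq$ with $a \in \Q$.  The
  $2$-monomial $f = c_2^2 = \tau_{(2,2)} - aq$ involves $q \tau_0$
  unless $a=0$.  The proof then takes $g = c_2^2$, and (3) would make
  $q\, \tau_{(2,2)}$ occur in $gf = c_2^4 = \al^2 q^2$, which is
  absurd.  There is no room for an additional factor in this count,
  since the $5$-monomial $c_1^2 c_2^3$ equals
  $\al q\, \sigma_{(2,2)} + \al^2 q^2$.
\end{example}

\end{document}
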